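\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}
\title[Haiman's theorems for finite Coxeter groups]{The finite Coxeter groups for which Haiman's theorems on diagonal coinvariants hold.}
\author{Claude}
\date{Autonomous unpublished manuscript}

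\begin{abstract}
The diagonal coinvariant ring of an irreducible finite Coxeter group $W$ of rank $n$ and Coxeter number $h$ has a quotient of dimension $(h+1)^n$, which Gordon constructed from the rational Cherednik algebra. We prove that this quotient is the whole ring if and only if $W$ is a symmetric group or $n\leq 3$. The same condition is necessary and sufficient for Haiman's operator theorem, whether one states it for the whole ring or for Gordon's quotient. The main step is a uniform formula: the number of generators of the diagonal invariant ring that are cubic in one set of variables is the dimension of the module of K\"ahler differentials of the Frobenius algebra of $W$. No machine computation is used.
\end{abstract}

\maketitle

\section{Introduction.}

Let $W$ be an irreducible finite Coxeter group of rank $n$ and Coxeter number $h$, and let $R$ be its diagonal coinvariant ring. For the symmetric group, Haiman \cite{Hai2} proved two theorems about $R$. The first says that its dimension is $(h+1)^n$. The second, the \emph{operator theorem}, says that the dual space of harmonic polynomials is generated from the Vandermonde determinant by derivatives and polarization operators. For general $W$, Gordon \cite{Gor} constructed a quotient $G$ of $R$ of dimension $(h+1)^n$. His construction was extended to $G(r,p,n)$ by Vale \cite{Val} and Griffeth \cite{Gri1}, and to all complex reflection groups in \cite{GoGr}. It does not tell us whether the quotient is proper.

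In this paper we decide for which Coxeter groups each of Haiman's theorems is true. Let $O$ be the quotient of $R$ dual to the space generated by the operators. There are surjections $R\rightarrow G\rightarrow O$. We show (Theorem~\ref{main}) that both are isomorphisms if $W$ is a symmetric group or $n\leq3$, and that for every other $W$
\begin{equation*}
\dim O<(h+1)^n<\dim R .
\end{equation*}
In particular, passing to Gordon's quotient repairs the dimension formula but never repairs the operator theorem.

Outside type $B$, the two failures have a common source. Saito's flat structure on the orbit space gives a commutative Frobenius algebra $A$ of dimension $n$. We prove (Theorem~\ref{cubic}) that a minimal bihomogeneous generating set of the diagonal invariant ring has exactly $\dim\Omega^1_A$ elements of degree three in the second set of variables. If either surjection above is an isomorphism, then every one-form on $A$ must be exact, and this forces the degrees of $W$ to be in arithmetic progression.

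Some cases of the inequality $\dim R>(h+1)^n$ were known. Haiman \cite{Hai1} found it by computer for $B_4$, $B_5$ and $D_4$, and Ajila and Griffeth \cite{AjGr} proved it for $B_n$ with $n\geq4$. The ring $R$ is also known for dihedral groups (see \cite{Hai1}). Wallach \cite{Wal} showed that polarizations do not generate the diagonal invariants in type $D$ (see also \cite{Hun}), and Mendes \cite{Men} described the invariants that are quadratic in one set of variables. We borrow three ideas. The filtration by powers of the ideal of invariants comes from \cite{GORS}. Our description of $O$ is an algebraic counterpart of the type $A$ realization of $R$ in \cite{CaOb}. The matrix factorization in Section~\ref{small} is that of Briggs \cite{Bri}. We do not obtain a formula for $\dim R$ when it exceeds $(h+1)^n$, and we treat only real groups.

Section~\ref{defs} fixes notation and states the two main results that we quote. In Section~\ref{op} we define $O$ and compare it with $G$, and in Section~\ref{small} we settle rank at most three. Section~\ref{frob} contains the count of cubic invariants, which is applied to $R$ and $O$ in Section~\ref{obstr}. Type $B$ needs a different argument, given in Section~\ref{typeB}. The classification is assembled in Section~\ref{class}.

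\section{Definitions and Gordon's theorem} \label{defs}

Let $\hh$ be the complexified reflection representation of $W$. We identify it with its dual and fix orthonormal coordinates $x_1,\dots,x_n$. Put $S=\CC[x]$. Let $f_1,\dots,f_n$ be basic invariants, of degrees $2=d_1\leq\dots\leq d_n=h$. The exponents $e_i=d_i-1$ satisfy $e_i+e_{n+1-i}=h$ and have sum $N=nh/2$, and $d_i>2$ for $i>1$. Write
\begin{equation*}
\fa=(f_1,\dots,f_n)\subseteq S^W,\quad \Sb=S/\fa S,\quad J=(\partial f_i/\partial x_j),\quad \Delta=\det J,\quad \Gamma=JJ^{t}.
\end{equation*}
The algebra $\Sb$ is Gorenstein. Its socle $\CC\Delta$ lies in degree $N$ and is its only copy of the sign representation $\epsilon$. Let $\ell:S\rightarrow\CC$ be the functional with $\ell(\Delta)=1$ that vanishes on $\fa S$ and in degrees other than $N$.

Let $P=\CC[x,y]$, with the diagonal action of $W$. Let $Z=P^W$, let $\fm\subseteq Z$ be the ideal of invariants without constant term, and put $R=P/\fm P$. For these spaces and their subquotients, \emph{a subscript $k$ denotes the part of degree $k$ in $y$}. The operators
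\begin{equation*}
X=\sum_j x_j\frac{\partial}{\partial y_j}\quad\text{and}\quad Y=\sum_j y_j\frac{\partial}{\partial x_j}
\end{equation*}
generate an action of $\sll$ on $P$ and on $R$ that commutes with $W$. The invariants $Y^kf_i$ are the \emph{polarizations}.

The following theorem is due to Saito \cite{Sai} and Dubrovin \cite{Dub}.

\begin{theorem} \label{flat}
The $f_i$ may be chosen so that $\eta=\partial\Gamma/\partial f_n$ is a constant invertible matrix and the following holds, with $\partial^i=\sum_k\eta_{ik}\,\partial/\partial f_k$. There is $\Psi\in S^W$, homogeneous of degree $2h+2$, such that
\begin{equation} \label{potential}
\Gamma_{ij}=\frac{e_i+e_j}{h}\,\partial^i\partial^j\Psi .
\end{equation}
At each point of $\hh/W$, the cotangent space is a commutative associative algebra with unit under the product defined by $\eta(df_i\cdot df_j,df_k)=\partial^i\partial^j\partial^k\Psi$, where $\eta(df_i,df_j)=\eta_{ij}$.
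\end{theorem}

We use these basic invariants except in Section~\ref{typeB}. Since $0<\deg\Gamma_{ij}<2h$,
\begin{equation} \label{saito}
\Gamma\equiv f_n\,\eta \pmod{f_1,\dots,f_{n-1}}.
\end{equation}

Let $s\mapsto\kappa_s$ be a conjugation invariant function on the reflections, and let $\alpha_s$ be a linear form defining the hyperplane of $s$. The \emph{rational Cherednik algebra} $\HH$ is the algebra of operators on $S$ generated by $W$, the $x_j$, and the commuting Dunkl operators
\begin{equation*}
D_j=\frac{\partial}{\partial x_j}-\sum_s\kappa_s\,\frac{\partial\alpha_s}{\partial x_j}\,\frac{1-s}{\alpha_s}.
\end{equation*}
We have $[D_i,x_j]\in\CC W$, and $[D_j,f]=\partial f/\partial x_j$ for $f\in S^W$. Call a graded quotient $L=S/\fb$ of the $\HH$-module $S$ \emph{admissible} if it is irreducible of dimension $(h+1)^n$ and its $\epsilon$-isotypic part is the line spanned by $\Delta$.

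\begin{theorem}[\cite{Gor}, \cite{BEG}] \label{gordon}
For $\kappa=(h+1)/h$ there is an admissible module $S/(\theta_1,\dots,\theta_n)$ in which the $\theta_j$ have degree $h+1$ and transform under $W$ like the $x_j$.
\end{theorem}

We recall how an admissible module gives a quotient of $R$, working with the dual space $L^*$. Since $\Delta\notin\fb$, we have $\ell\in L^*$, and $L^*=\ell\,\HH$ by irreducibility. For $p\in P$ let $\hat p=p(x,D)$, with the $x$'s written on the left. Let $F_k\subseteq L^*$ be the span of the $\ell\hat p$ with $\deg_yp\leq k$. Because $\ell w=\epsilon(w)\ell$, the maps $P_k\rightarrow F_k/F_{k-1}$ identify $\operatorname{gr}L^*$ with a bigraded quotient ring $G$ of $P$, and
\begin{equation} \label{Gchar}
G\cong L\otimes\epsilon\quad\text{as $W$-modules.}
\end{equation}
The only invariants in $G$ are therefore the constants, so $G$ is a quotient of $R$.

\section{The operator ring} \label{op}

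Let $c_1,\dots,c_n$ be new variables, fixed by $W$. The substitution
\begin{equation} \label{subst}
y_j=\sum_ic_i\,\frac{\partial f_i}{\partial x_j}
\end{equation}
is $W$-equivariant, and it is injective because $\Delta\neq0$. We use it to regard $P$ as a subring of $S[c]$. The derivation $\partial/\partial c_i=\sum_j(\partial f_i/\partial x_j)\,\partial/\partial y_j$ preserves $P$ and $Z$, and $\partial/\partial c_1$ is a non-zero multiple of $X$. An element of $\fm$ lies in $S^W[c]$ and vanishes at $x=0$, so
\begin{equation} \label{mina}
\fm\subseteq\fa[c].
\end{equation}
The \emph{operator ring} $O$ is the image of $P$ in $\Sb[c]$. By \eqref{mina} it is a quotient of $R$. It does not depend on the choice of basic invariants, since modulo $\fa$ a different choice amounts to a linear change of the $c_i$.

Let $\cH$ be the smallest subspace of $P$ that contains $\Delta(x)$ and is stable under all partial derivatives and under the polarization operators
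\begin{equation*}
E_i=\sum_jy_j\,\frac{\partial f_i}{\partial x_j}(\partial_x),\qquad 1\leq i\leq n.
\end{equation*}

\begin{lemma} \label{dual}
The operator $p(\partial_x,\partial_y)$ kills $\cH$ if and only if $p$ is zero in $O$. Hence $\dim\cH=\dim O$, and $\cH$ is the space of all diagonal harmonics if and only if $R=O$.
\end{lemma}
\begin{proof}
The $E_i$ commute with each other and with the $x$-derivatives. Let $\Xi=\exp(\sum c_iE_i)\Delta$, where for the moment the $c_i$ are independent of $x$ and $y$. Then
\begin{equation*}
\frac{\partial\Xi}{\partial y_j}=\sum_ic_i\frac{\partial f_i}{\partial x_j}(\partial_x)\,\Xi .
\end{equation*}
So $\cH$ is spanned by the coefficients of the $x$-derivatives of $\Xi$. If \eqref{subst} turns $p$ into $\tilde p(x,c)$, the same equation gives $p(\partial_x,\partial_y)\Xi=\exp(\sum c_iE_i)\,\tilde p(\partial_x,c)\Delta$. This vanishes exactly when $\tilde p\in\fa S[c]$, because the annihilator of $\Delta$ is $\fa S$ \cite{Ste}. The remaining claims follow by Macaulay duality.
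\end{proof}

Thus Haiman's operator theorem \cite{Hai2} says that $R=O$ for the symmetric group.

The associated graded ring $\bigoplus_k\fa^kS/\fa^{k+1}S$ is the polynomial ring $\Sb[f]=\Sb[f_1,\dots,f_n]$. Pair it with $\Sb[c]$ by
\begin{equation} \label{pairing}
(g\,c^\alpha,\ g'f^\beta)=\ell(gg')\,\alpha!\,\delta_{\alpha\beta}.
\end{equation}
This pairing is perfect in each degree. For an admissible $L=S/\fb$, let $\ini(\fb)\subseteq\Sb[f]$ be the ideal of $\fa$-adic initial forms of $\fb$, and let $T\subseteq\Sb[c]$ be its orthogonal complement. Then $\dim T=\dim L$.

\begin{proposition} \label{sandwich}
For every admissible $L$, the map $P\rightarrow O$ factors through $G$, and $O\subseteq T$. Hence $\dim O\leq(h+1)^n\leq\dim R$. If $\dim O=(h+1)^n$, then $G\rightarrow O$ is injective and $O=T$.
\end{proposition}
\begin{proof}
The relation $[D_j,f]=\partial f/\partial x_j$ shows that $D_j$ maps $\fa^{k+1}S$ into $\fa^kS$, and that it induces the operator $\sum_i(\partial f_i/\partial x_j)\,\partial/\partial f_i$ on $\Sb[f]$. Let $p\in P_k$, with image $\bar p\in O$. It follows that $\ell\hat p$ kills $\fa^{k+1}S$, and that on $\fa^kS/\fa^{k+1}S$ it is the functional $(\bar p,\cdot)$. Since $\ell\hat p$ kills $\fb$, we get $\bar p\in T$. If $\ell\hat p\in F_{k-1}$, then $\ell\hat p$ kills $\fa^kS$, so $\bar p=0$.
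\end{proof}

\section{Groups of rank at most three} \label{small}

Let $S'=S/(f_1,\dots,f_{n-1})$. The element $f_n$ is not a zero divisor in $S'$, and $JJ^t=f_n\eta$ over $S'$ by \eqref{saito}. Hence $J$ and $J^t$ are injective on $(S')^n$, and
\begin{equation} \label{mf}
J\cdot J^t\eta^{-1}=f_n=J^t\eta^{-1}\cdot J .
\end{equation}

\begin{lemma} \label{degone}
For every $W$, the map $R_k\rightarrow O_k$ is an isomorphism for $k\leq1$, and $R_1\cong(S')^n/J^t(S')^n$.
\end{lemma}
\begin{proof}
Both $R_0$ and $O_0$ are $\Sb$. Identify $\sum g_jy_j\in P_1$ with $g\in S^n$. The invariants $Yf_i$ are the columns of $J^t$, so $R_1$ is a quotient of $(S')^n/J^t(S')^n$. The image of $g$ in $O$ is $\sum_ic_i(Jg)_i$. If it is zero, then $Jg=f_nu$ for some $u\in(S')^n$, and \eqref{mf} gives $g=J^t\eta^{-1}u$ in $(S')^n$.
\end{proof}

\begin{theorem} \label{rankthree}
If $n\leq3$ then $R=O$.
\end{theorem}
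\begin{proof}
The kernel of $R\rightarrow O$ is bigraded and stable under the nilpotent operator $X$. If it is non-zero, it contains a non-zero bihomogeneous element killed by $X$. By Lemma~\ref{degone} this element has degree at least $2$ in $y$. By complete reducibility it lifts to an element of $P$ of the same bidegree that is killed by $X$.

By classical invariant theory, the kernel of $X$ on $P$ is generated by the $x_j$ and the minors $x_iy_j-x_jy_i$. So it suffices to show that a product of two minors is zero in $R$. For $n=3$ the minors are the determinants $\det(u,x,y)$, with $u$ a coordinate vector, and
\begin{equation*}
\det(u,x,y)\det(u',x,y)=\det\begin{pmatrix}u\cdot u'&u\cdot x&u\cdot y\\ x\cdot u'&x\cdot x&x\cdot y\\ y\cdot u'&y\cdot x&y\cdot y\end{pmatrix}.
\end{equation*}
Every term on the right contains one of the invariants $x\cdot x$, $x\cdot y$, $y\cdot y$. For $n=2$ use the lower right block, and for $n=1$ there are no minors.
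\end{proof}

\begin{corollary}
Let $n\leq3$ and $w\in W$, and put
\begin{equation*}
\sigma(q)=\frac{\prod_i(1-q^{d_i})}{\det(1-qw)},\qquad \rho(q)=\sigma(q)\,\frac{\operatorname{tr}(w,\hh)-\sum_iq^{e_i}}{1-q^h}.
\end{equation*}
The bigraded trace of $w$ on $R$ is
\begin{equation*}
\sigma(q_1)+\sigma(q_2)-1+q_1q_2\,\frac{\rho(q_1)-\rho(q_2)}{q_1-q_2}.
\end{equation*}
\end{corollary}
\begin{proof}
By Lemma~\ref{degone}, $\sigma$ and $\rho$ are the graded traces on $R_0$ and $R_1$. We have just seen that the highest weight vectors of $R$ have degree at most $1$ in $y$. Hence for $a,b\geq1$ the operator $Y^{b-1}$ maps the part of $R$ of bidegree $(a+b-1,1)$ isomorphically onto the part of bidegree $(a,b)$. Now sum over all bidegrees.
\end{proof}

For example, in type $H_3$ we have $\sigma(1)=120$ and $\rho'(1)=1092$ at $w=1$, and $239+1092=11^3$.

\section{Diagonal invariants and the Frobenius algebra of $W$} \label{frob}

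Let $A$ be the algebra of Theorem~\ref{flat} at the origin, with basis $a_i=df_i$. Put $\tau(a)=\eta(1,a)$, so that $\eta(a,b)=\tau(ab)$. By homogeneity, $A$ is graded with $\deg a_i=d_i-2$, and $\tau$ vanishes outside degree $h-2$. Let $C_k$ be the space of forms of degree $k$ in $c_1,\dots,c_n$. We view them as functions of the element $c=\sum c_ia_i$ of $A$. Let
\begin{equation*}
B=\{\tau(ac^2)\ |\ a\in A\}\subseteq C_2 .
\end{equation*}
Since squares span $A$, the space $B$ has dimension $n$.

\begin{lemma} \label{kahler}
\begin{enumerate}
\item[(a)] The subspace $C_1B\subseteq C_3$ has dimension $n^2-\dim\Omega^1_A$.
\item[(b)] If $\dim\Omega^1_A\leq n-1$, then $W$ is of type $A_n$, $B_n$, $H_3$ or $I_2(m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $C_1B$ consists of the cubics $\beta(c,c^2)$, with $\beta$ a bilinear form on $A$. The forms that give the zero cubic are the functionals on
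\begin{equation*}
M=(A\otimes A)/\operatorname{span}\{a\otimes a^2\}.
\end{equation*}
We show that $M\cong\Omega^1_A$. The formula $a\otimes b\mapsto 2b\,da-a\,db$ defines a map $M\rightarrow\Omega^1_A$. In $M$ we have
\begin{equation*}
a\otimes a'b+a'\otimes ab+b\otimes aa'=0\quad\text{and}\quad a\otimes b+b\otimes a=-1\otimes ab,
\end{equation*}
the second relation being the case $a'=1$ of the first. Put
\begin{equation*}
[a,b]=2a\otimes b+b\otimes a=a\otimes b-1\otimes ab\in M .
\end{equation*}
The two relations give
\begin{equation*}
[a,a'b]+[a',ab]=-b\otimes aa'-2(1\otimes aa'b)=[aa',b].
\end{equation*}
So $b\,da\mapsto\frac13[a,b]$ is a well-defined map $\Omega^1_A\rightarrow M$. Substitution shows that the two maps are inverse to each other, which proves (a).

Contraction with the Euler derivation shows that $dA$ has dimension $n-1$. So the hypothesis of (b) says that every one-form is exact, a property that passes to quotients of $A$. In $\CC[u,v]/(u,v)^2$ the form $u\,dv$ is not exact. Hence $A$ is generated by one homogeneous element, and the $d_i$ are in arithmetic progression. This excludes $D_n$ with $n\geq4$, as well as $E_6$, $E_7$, $E_8$, $F_4$ and $H_4$.
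\end{proof}

We study $Z\subseteq S^W[c]$ by restricting to the line
\begin{equation} \label{line}
f_1=\dots=f_{n-1}=0,\qquad f_n=t .
\end{equation}
Let $\cZ_k\subseteq C_k[t]$ be the image of $Z_k$. The invariant $Yf_i=\sum_j\Gamma_{ij}c_j$ restricts to $t\,\tau(a_ic)$. Together with \eqref{mina}, this gives
\begin{equation} \label{between}
t^kC_k[t]\subseteq\cZ_k\subseteq tC_k[t]\quad\text{for $k\geq1$.}
\end{equation}

\begin{lemma} \label{index}
Restriction induces an isomorphism $Z_k/(f_1,\dots,f_{n-1})Z_k\cong\cZ_k$. The quotient $\cZ_k/t^kC_k[t]$ has dimension $n$ for $k=2$ and dimension $n^2$ for $k=3$.
\end{lemma}
\begin{proof}
Let $b$ range over the exponent vectors of the monomials of degree $k$ in $n$ variables. We use Gutkin's theorem (\cite{LeTa}, Chapter 10). It says that for a $W$-module $E$, the $S^W$-module $(S\otimes E)^W$ is free of rank $\dim E$, and that the map $S\otimes_{S^W}(S\otimes E)^W\rightarrow S\otimes E$ has determinant $\prod_s\alpha_s^{m_s}$ up to a non-zero scalar. Here $m_s$ is the multiplicity of the eigenvalue $-1$ of $s$ on $E$.

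For $E=\operatorname{Sym}^k\hh$, the number $m_s$ counts the $b$ with $b_1$ odd. The inclusion $P_k\subseteq S\otimes C_k$ is the $k$th symmetric power of $J$, so its determinant is $\Delta^{\sum_bb_1}$. Hence the determinant of the inclusion $Z_k\subseteq S^W\otimes C_k$ is a non-zero multiple of $(\Delta^2)^{\sum_b\lceil b_1/2\rceil}$.

By \eqref{saito}, $\Delta^2$ restricts to $t^n\det\eta$. So the inclusion stays injective on the line \eqref{line}, and $\cZ_k$ has codimension
\begin{equation*}
n\sum_b\lceil b_1/2\rceil=\sum_b\sum_i\lceil b_i/2\rceil
\end{equation*}
in $C_k[t]$. The codimension of $t^kC_k[t]$ is $\sum_b\sum_ib_i$. The difference is $\sum_b\sum_i\lfloor b_i/2\rfloor$, which equals $n$ for $k=2$ and $n^2$ for $k=3$.
\end{proof}

\begin{lemma} \label{quad}
We have $\cZ_2=tB+t^2C_2[t]$.
\end{lemma}
\begin{proof}
Let $H_j$ be the Hessian form of $f_j$, so that $Y^2f_j=\sum_{i,k}c_ic_kH_j(\nabla f_i,\nabla f_k)$. Differentiating $\Gamma_{ij}=\nabla f_i\cdot\nabla f_j$ gives
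\begin{equation*}
2H_j(\nabla f_i,\nabla f_k)=\nabla f_i\cdot\nabla\Gamma_{jk}+\nabla f_k\cdot\nabla\Gamma_{ij}-\nabla f_j\cdot\nabla\Gamma_{ik}.
\end{equation*}
For $g\in S^W$, the invariant $\nabla f_i\cdot\nabla g=\sum_m\Gamma_{im}\,\partial g/\partial f_m$ agrees with $t\,\partial^ig$ on the line. By \eqref{potential}, the right side therefore restricts to $(2e_j/h)\,t\,\tau(a_ia_ja_k)$ modulo $t^2$. So $Y^2f_j$ restricts to $(e_j/h)\,t\,\tau(a_jc^2)$ modulo $t^2$. Thus $\cZ_2$ contains $tB+t^2C_2[t]$, and Lemma~\ref{index} gives equality.
\end{proof}

Let $K\subseteq C_3$ be the space of coefficients of $t$ in elements of $\cZ_3$.

\begin{lemma} \label{K}
We have $K\subseteq C_1B$ and $\dim K\leq n-1$.
\end{lemma}
\begin{proof}
Let $\psi\in K$. Since $\partial/\partial c_i$ maps $\cZ_3$ into $\cZ_2$, every partial derivative of $\psi$ lies in $B$. Euler's formula gives $\psi\in C_1B$.

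It also follows that the symmetric trilinear form of $\psi$ can be written $\psi(a,b,b')=\tau(\lambda(a)bb')$ for a linear map $\lambda:A\rightarrow A$. Then
\begin{equation*}
\psi(a,b,b')=\psi(a,bb',1)=\psi(1,a,bb')=\tau(\lambda(1)abb').
\end{equation*}
So $K$ lies in the span of the $n$ cubics $\tau(a_jc^3)$. Extend the $x$-degree from $P$ to $S[c]$ by giving $c_i$ degree $-e_i$. Then $t\,\tau(a_jc^3)$ has degree $d_j-3$. The space $tK$ is graded and lies in non-negative degrees, so the term with $j=1$ cannot occur.
\end{proof}

\begin{theorem} \label{cubic}
For every $W$, we have $\dim(\fm/\fm^2)_3=\dim\Omega^1_A$.
\end{theorem}
\begin{proof}
Since $(\fm^2)_3=\fa Z_3+Z_1Z_2$, Lemma~\ref{index} gives
\begin{equation*}
(\fm/\fm^2)_3\cong\cZ_3/(t\cZ_3+\cZ_1\cZ_2).
\end{equation*}
By \eqref{between} and Lemma~\ref{quad}, $\cZ_1\cZ_2=t^2C_1B+t^3C_3[t]$. This contains $t\cZ_3$ by Lemma~\ref{K}. So the quotient has dimension $n^2-\dim C_1B$ by Lemma~\ref{index}, and Lemma~\ref{kahler}(a) finishes the proof.
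\end{proof}

\begin{remark}
In the simply laced types, $A$ is the Milnor algebra of the corresponding simple singularity \cite{Dub}. In types $F_4$ and $H_4$, the grading forces $A\cong\CC[u,v]/(u^2,v^2)$. In these cases $\Omega^1_A/dA\cong\Omega^2_A$. So the number of generators that are cubic in $y$ exceeds $n-1$ by $1$ for $D_n$, $F_4$ and $H_4$, by $2$ for $E_6$ and $E_7$, and by $3$ for $E_8$. We will not use these values.
\end{remark}

\section{Two obstructions in degree three} \label{obstr}

In this section $L=S/\fb$ is the module of Theorem~\ref{gordon}.

\begin{lemma} \label{refl}
The representation $\hh$ occurs $N+n$ times in $G$.
\end{lemma}
\begin{proof}
By Theorem 1.1 of Reiner and Shepler \cite{ReSh},
\begin{equation*}
\sum_mz^m\operatorname{Hilb}\big((S\otimes\Lambda^m\hh\otimes\hh)^W;q\big)=\Big(\sum_iq^{e_i}\Big)\frac{(1+zq^{-1})\prod_{i<n}(1+zq^{e_i})}{\prod_i(1-q^{d_i})}.
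\end{equation*}
We now argue as in Section 3 of \cite{Gri1}. The Koszul complex of $\theta_1,\dots,\theta_n$ resolves $L$, and $\Lambda^k\hh\otimes\epsilon\cong\Lambda^{n-k}\hh$. So the graded multiplicity of $\hh\otimes\epsilon$ in $L$ is
\begin{equation*}
\Big(\sum_iq^{e_i}\Big)\frac{(q^{-1}-q^{h+1})\prod_{i<n}(q^{e_i}-q^{h+1})}{\prod_i(1-q^{d_i})}.
\end{equation*}
Since $h+1-e_i=d_{n+1-i}$, its value at $q=1$ is $n(h+2)/2=N+n$. Apply \eqref{Gchar}.
\end{proof}

\begin{proposition} \label{Robstr}
If $\dim R=(h+1)^n$, then the polarizations generate $Z$, and $\dim\Omega^1_A\leq n-1$.
\end{proposition}
\begin{proof}
The gradients $\nabla f_i$ are linearly independent in $(\Sb\otimes\hh)^W$, and they are highest weight vectors of weights $e_i$ for $\sll$. So the $N+n$ covariants
\begin{equation*}
g_{ik}=Y^k\nabla f_i,\qquad 0\leq k\leq e_i,
\end{equation*}
are linearly independent in $(R\otimes\hh)^W$. By hypothesis $R=G$, so they are a basis by Lemma~\ref{refl}. They therefore span $(P\otimes\hh)^W$ modulo $\fm(P\otimes\hh)^W$.

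Let $p\in\fm$ be homogeneous of total degree $m$. Then $mp=x\cdot\nabla_xp+y\cdot\nabla_yp$, and both gradients lie in $(P\otimes\hh)^W$. So modulo $\fm^2$, the invariant $p$ is a linear combination of the polarizations
\begin{equation*}
x\cdot g_{ik}=(d_i-k)Y^kf_i\quad\text{and}\quad y\cdot g_{ik}=Y^{k+1}f_i .
\end{equation*}
This proves the first claim. Since $Y^3f_1=0$, the second follows from Theorem~\ref{cubic}.
\end{proof}

\begin{proposition} \label{Oobstr}
If $\dim O=(h+1)^n$, then $\dim\Omega^1_A\leq n-1$.
\end{proposition}
\begin{proof}
By Proposition~\ref{sandwich} we have $O=T$, and we compare the $\epsilon$-isotypic parts of the two sides.

An alternating $p\in P_k$ can be written $p=\Delta\phi$ with $\phi\in S^W[c]$. Let $\Phi_k\subseteq C_k$ be the space of values of these $\phi$ at $f=0$. The $\epsilon$-isotypic part of $O_k$ is $\Delta\Phi_k$. Under \eqref{pairing}, the space $\Delta\CC[c]$ is dual to $\CC[f]=\Sb[f]^W$, with $f_i$ acting as $\partial/\partial c_i$. Put $\fr=\fb^W$. Averaging over $W$ gives $\ini(\fb)^W=\ini(\fr)$. So $O=T$ implies
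\begin{equation} \label{perp}
\ini(\fr)_k=\Phi_k^\perp ,
\end{equation}
where the subscript on the left is the degree in the variables $f_i$.

For $\psi\in C_k$ put $\psi^\flat=\psi(\eta^{-1}f)\in\CC[f]$. We claim that
\begin{equation} \label{claim}
t^{k-1}\psi\in\cZ_k\quad\text{implies}\quad\psi^\flat\in\Phi_k^\perp .
\end{equation}
Let $z\in Z_k$ restrict to $t^{k-1}\psi$, and let $p=\Delta\phi$ be as above. The polynomial $z(x,\partial_y)p\in S$ is alternating, so it lies in $\Delta S^W$. Since $y=J^tc$, we have $\partial_y=J^t\Gamma^{-1}\partial_c$. Writing $z$ as a polynomial in $c$ with coefficients in $S^W$, we conclude that $z(\Gamma^{-1}\partial_c)\phi\in S^W$. For $t\neq0$, the value of this element on the line \eqref{line} is $t^{-1}\psi(\eta^{-1}\partial_c)\phi$. It has no pole at $t=0$, and \eqref{claim} follows.

The ideal $\fr$ is generated by the $n$ elements $r_i=\sum_j\theta_j\,\partial f_i/\partial x_j$, because the $\nabla f_i$ generate $(S\otimes\hh)^W$. The $r_i$ have degree greater than $h$, so they lie in $\fa^2$, and their quadratic parts span $\ini(\fr)_2$. By \eqref{perp}, \eqref{claim} and Lemma~\ref{quad}, this space contains the $n$-dimensional space $B^\flat$. Hence the quadratic parts of the $r_i$ are a basis of $B^\flat$. In particular $\sum g_ir_i\in\fa^3$ only if every $g_i$ is in $\fa$, and so
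\begin{equation*}
\ini(\fr)_3=(C_1B)^\flat .
\end{equation*}
By Lemma~\ref{kahler}(a), this has dimension $n^2-\dim\Omega^1_A$.

On the other hand, let $U=\{\psi\in C_3\ |\ t^2\psi\in\cZ_3\}$. By \eqref{perp} and \eqref{claim}, $U^\flat\subseteq\ini(\fr)_3$. There is an exact sequence
\begin{equation*}
0\rightarrow U\rightarrow\cZ_3/t^3C_3[t]\rightarrow K\rightarrow0 ,
\end{equation*}
so $\dim U\geq n^2-(n-1)$ by Lemmas~\ref{index} and \ref{K}. Comparing dimensions gives the result.
\end{proof}

\section{The groups $G(2,1,n)$} \label{typeB}

Let $W$ be of type $B_n$, so that $h=2n$ and $N=n^2$. We take $f_i=\sum_jx_j^{2i}/2i$, and then \eqref{subst} reads
\begin{equation} \label{substB}
y_j=c_1x_j+c_2x_j^3+\dots+c_nx_j^{2n-1}.
\end{equation}
Let $\kappa$ be $n+\frac12$ on the sign changes and $0$ on the other reflections. Each Dunkl operator then involves only one variable:
\begin{equation*}
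Dx^a=ax^{a-1}\ \text{ for $a$ even},\qquad Dx^a=(a-2n-1)x^{a-1}\ \text{ for $a$ odd}.
\end{equation*}
So $V=\CC[x]/(x^{2n+1})$ is irreducible under $x$ and $D$, and $L=V^{\otimes n}$ is an irreducible $\HH$-module. The operators $x^2$ and $D^2$ generate an action of $\sll$ on $V$ in which $x^a$ has weight $a-n$. The even and odd parts $V^+$ and $V^-$ are irreducible for $\sll$, of dimensions $n+1$ and $n$. The $\epsilon$-isotypic part of $L$ is $\Lambda^nV^-=\CC\Delta$. Hence $L$ is admissible, and we use it to define $G$.

The first inequality is due to Ajila and Griffeth \cite{AjGr}. We include a short proof.

\begin{proposition} \label{RB}
If $n\geq4$ then $\dim R>(2n+1)^n$.
\end{proposition}
\begin{proof}
Let $\chi$ be the character of $W$ on $x_1\cdots x_n$. By \eqref{Gchar}, its multiplicity in $G$ is $\dim\Lambda^nV^+=n+1$. The $\chi$-isotypic part of $P$ is the $n$th symmetric power of the space of odd polynomials in two variables. It begins in total degree $n$, where it has dimension $n+1$, and it has dimension $4n$ in degree $n+2$. There are three quadratic invariants and no linear ones. So $\chi$ occurs in $R$ at least $(n+1)+4n-3(n+1)=2n-2$ times.
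\end{proof}

We turn to $O$. Let $\sll$ act diagonally on $L$. The functional $\ell$ is a determinant on $(V^-)^{\otimes n}$ and vanishes on the other summands of $L$. So it is $\sll$-invariant, and it vanishes on a monomial unless the weights of the $n$ tensor factors are a rearrangement of $\nu=(1-n,3-n,\dots,n-1)$. For a monomial $u\in L$ whose factors have weights $\omega_1,\dots,\omega_n$, put
\begin{equation*}
m(u)=\min_{\pi\in S_n}\sum_i|\omega_i-\nu_{\pi(i)}| .
\end{equation*}

\begin{lemma} \label{distance}
Suppose that $u$ has a non-zero component in the isotypic part of $L$ of highest weight $\omega$ for $\sll$ and of type $\lambda$ for $W$. Then there is $p\in P$ of type $\lambda\otimes\epsilon$ which is non-zero in $G$, and whose coefficients, as a polynomial in $c$, involve only monomials in $x$ of degree at least $2m(u)-\omega$.
\end{lemma}
\begin{proof}
Let $\HH^{\leq m}$ be the span of the products of an element of $W$ with at most $m$ of the operators $x_j$ and $D_j$. In one variable, $[x^2,D]=-2x$ and $[D^2,x]=2D$. So commutation with $\sll$ preserves this filtration and induces on $P$ the action generated by $X$ and $Y$. The subspace $L^{m}\subseteq L$ killed by $\ell\,\HH^{\leq m-1}$ is therefore stable under $\sll$ and $W$. Each $x_j$ or $D_j$ changes one weight by $1$, so $u\in L^{m(u)}$.

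Let $v$ be the given component of $u$. Since $\ell\,\HH=L^*$, there is a largest $m$ with $v\in L^m$, and $m\geq m(u)$. Let $M\subseteq L^m$ be the submodule generated by $v$ under $\sll$ and $W$. The rule $(p,v')\mapsto\ell(\hat pv')$ is a non-zero pairing between the polynomials of total degree $m$ and $M$. It is invariant under $\sll$ and transforms by $\epsilon$ under $W$. So some $p$ of type $\lambda\otimes\epsilon$ with
\begin{equation*}
Xp=0,\qquad\deg_xp+\deg_yp=m,\qquad\deg_xp-\deg_yp=\omega
\end{equation*}
pairs non-trivially with $M$.

If $p$ were zero in $G$, then $\ell\hat p$ would be a combination of functionals $\ell\hat q$ with $\deg_yq<\deg_yp$ and $\deg_xq-\deg_yq=\omega$. Such $q$ have total degree less than $m$, so $\ell\hat p$ would kill $M$. Hence $p$ is non-zero in $G$.

Finally, $p$ does not involve $c_1$, because $X=\partial/\partial c_1$. Setting $c_1=0$ in \eqref{substB} shows that each monomial of $p$ has degree at least $\deg_xp+3\deg_yp=2m-\omega$ in $x$.
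\end{proof}

\begin{theorem} \label{OB}
If $n\geq4$ then $\dim O<(2n+1)^n$.
\end{theorem}
\begin{proof}
By Proposition~\ref{sandwich} it suffices to find $p\in P$ that is non-zero in $G$ and zero in $O$.

Suppose first that $n=2k$ with $k\geq2$. Let $u=(x_1\cdots x_k)^{2n}\in(V^+)^{\otimes n}$. Its first $k$ weights are $n$ and the others are $-n$, so $m(u)=n^2-\sum|\nu_i|=n^2/2$. Contracting with the invariant bilinear form of $V^+$ along a perfect matching of $\{1,\dots,n\}$ gives an $\sll$-invariant functional, and $S_n$ permutes these functionals transitively. The matching that joins $i$ to $k+i$ for all $i$ is non-zero on $u$. A matching that joins $1$ to $2$ is zero on $u$. So the $\sll$-invariant component of $u$ is not fixed by $W$, and Lemma~\ref{distance} applies with $\omega=0$ and some non-trivial $\lambda$. The coefficients of the resulting $p$ have degree at least $n^2=N$ and type $\lambda\otimes\epsilon\neq\epsilon$. They are therefore zero in $\Sb$.

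Now suppose that $n=2k+1$ with $k\geq2$. Let $u=(x_1\cdots x_n)^n\in(V^-)^{\otimes n}$. All of its weights are zero, so $m(u)=(n^2-1)/2$. Identify $V^-$ with the spherical harmonics of degree $k$ on the two-sphere, so that $x^n$ becomes the Legendre polynomial $\mathsf P_k$. Recall that $\mathsf P_d$ occurs in $\mathsf P_a\mathsf P_b$ whenever $|a-b|\leq d\leq a+b$ and $a+b+d$ is even.

Contract $n-3$ of the tensor factors in pairs. Multiply two of the remaining factors and project to the harmonics of degree $2$. Then multiply by the last factor and project to degree $k-2$. This is a map of $\sll$-modules that does not kill $u$. So Lemma~\ref{distance} applies with $\omega=2(k-2)=n-5$. Every sign change acts on $u$ by $-1$, so the resulting $p$ is fixed by the sign changes. Its coefficients have degree at least $n^2-n+4$. But the part of $\Sb$ fixed by the sign changes is the coinvariant algebra of $S_n$ in the variables $x_j^2$, which vanishes above degree $n^2-n$.
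\end{proof}

\section{The classification} \label{class}

\begin{theorem} \label{main}
Let $W$ be an irreducible finite Coxeter group of rank $n$ and Coxeter number $h$. The following are equivalent.
\begin{enumerate}
\item[(a)] $W$ is of type $A_n$, or $n\leq3$.
\item[(b)] The diagonal coinvariant ring has dimension $(h+1)^n$.
\item[(c)] The space $\cH$ generated from $\Delta$ by derivatives and polarization operators has dimension $(h+1)^n$.
\item[(d)] The space $\cH$ contains every diagonal harmonic polynomial.
\end{enumerate}
When these conditions fail, $\dim\cH<(h+1)^n<\dim R$.
\end{theorem}
\begin{proof}
By Lemma~\ref{dual}, $\dim\cH=\dim O$, and (d) says that $R=O$. So (a) implies (d), by Haiman's operator theorem in type $A$ and by Theorem~\ref{rankthree} for $n\leq3$. By Proposition~\ref{sandwich}, (d) implies both (b) and (c).

Assume (b) or (c). Proposition~\ref{Robstr} or Proposition~\ref{Oobstr} gives $\dim\Omega^1_A\leq n-1$. By Lemma~\ref{kahler}(b), either (a) holds or $W$ is of type $B_n$ with $n\geq4$. The second possibility is excluded by Proposition~\ref{RB} in case (b) and by Theorem~\ref{OB} in case (c). The last assertion now follows from Proposition~\ref{sandwich}.
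\end{proof}

For an irreducible complex reflection group with $N$ reflections and $N^*$ reflecting hyperplanes, one puts $h=(N+N^*)/n$ and forms $R$ from $\hh\oplus\hh^*$. Griffeth \cite{Gri2} proved that $\dim R\geq(2N/n+1)^n$. So $\dim R=(h+1)^n$ is possible only if every reflection has order two.

\vspace{.1in}

{\bf Question.} Which non-real groups with all reflections of order two satisfy $\dim R=(h+1)^n$? Our proofs use the invariant bilinear form on $\hh$, both for the action of $\sll$ and for the Frobenius form on $A$. They therefore leave open the groups $G(r,r,n)$ with $r,n\geq3$, for which the quotient of dimension $(h+1)^n$ was constructed in \cite{Gri1}.

\end{document}
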